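\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\CC{\mathbb C}
\def\gl{\mathfrak{gl}}\def\sln{\mathfrak{sl}_n}
\def\so{\mathfrak{so}}\def\sp{\mathfrak{sp}}
\def\kk{\mathfrak k}\def\pp{\mathfrak p}
\def\Y{\mathrm Y}\def\B{\mathrm B}\def\U{\mathrm U}
\def\Ac{\mathcal A}\def\Ec{\mathcal E}\def\Hc{\mathcal H}\def\Ic{\mathcal I}
\def\End{\operatorname{End}}\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\ot{\otimes}\def\th{\theta}\def\Rc{\check R}

\begin{document}
\title{Irreducibility of tensor products for twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\B$ be the twisted Yangian of any symmetric pair $(\gl_n,\kk)$. Let $V$ be any irreducible finite-dimensional $\B$-module, and let $W$ be a real prime module of the Yangian $\Y(\gl_n)$. We prove that the irreducibility of $V\ot W$ is decided by the leading term of one intertwining operator. This term must be invertible, and must be scalar if $W$ is self-dual. We deduce that the irreducibility of $V\ot W_1\ot\ldots\ot W_N$ can be tested on pairs of factors, provided that all but one of the $W_a$ are real. For $\kk=\so_n,\sp_n$ we list all irreducible tensor products of modules with rectangular highest weights. We also reduce to corank one the irreducibility of $\pi_1\times\ldots\times\pi_N\rtimes\sigma$ for the $p$-adic groups $\mathrm{Sp}_{2m}$, $\mathrm{SO}_{2m+1}$ and for $\mathrm{Sp}_{2m}(\CC)$. Here $\sigma$ is any irreducible representation, and all but one of the $\pi_a$ have irreducible squares.
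\end{abstract}

\setcounter{section}{-1}
\section{Preface}

\subsection{Brief introduction}

Let $\Y$ be the Yangian of $\gl_n$. Each of the subalgebras $\kk=\so_n$, $\sp_n$, $\gl_p\oplus\gl_q$ of $\gl_n$ determines an involutive automorphism $\th$ of $\Y$ and a right coideal subalgebra $\B\subset\Y$, called the twisted Yangian. Hence a $\B$-module $V$ can be multiplied by $\Y$-modules $W_1,\ldots,W_N$. Khoroshkin and Nazarov \cite{KN} realized the irreducible finite-dimensional modules for $\kk=\sp_n$, and the integrable ones for $\kk=\so_n$, by means of intertwining operators between such products. Their operators replace every factor $W_a$ by its twist $W_a^\th$. In their work $V$ is trivial and the $W_a$ are exterior powers of $\CC^n$. In this article we let $V$ and the $W_a$ be general irreducible modules, and ask when
\begin{equation}\label{prod}
V\ot W_1\ot\ldots\ot W_N
\end{equation}
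is irreducible.

For the Yangian itself two principles govern this question. The first is the \emph{binary property}: a product is irreducible if all products of two of its factors are. Nazarov and Tarasov \cite{NT2} proved it for the modules given by skew Young diagrams, and Hernandez \cite{H} proved it for all irreducible modules of quantum affine algebras. The second principle is due to Kang, Kashiwara, Kim and Oh \cite{KKKO}. Call $W$ \emph{real} if $W\ot W$ is irreducible. Then the product of $W$ by any irreducible module is irreducible if and only if their $R$-matrix is invertible.

We establish both principles for twisted Yangians. Our Theorem \ref{binary} states that if all but one of the $W_a$ are real, then \eqref{prod} is irreducible if and only if the modules
\begin{equation}\label{pairs}
V\ot W_a\,,\qquad W_a\ot W_b\,,\qquad W_a^\th\ot W_b\qquad(a\ne b)
\end{equation}
are irreducible. It follows from Theorem \ref{main}, where $W$ is real and has no non-trivial tensor factorization. That theorem concerns the leading term $k_{V,W}:V\ot W\to V\ot W^\th$ of the canonical intertwining operator. If $W$ is not self-dual, then $V\ot W$ is irreducible exactly when $k_{V,W}$ is invertible. If $W$ is self-dual, then $V\ot W$ is irreducible exactly when $k_{V,W}$ is scalar. The second alternative has no counterpart in \cite{KKKO}. It is an analogue of the irreducibility criterion of Knapp and Stein \cite{KS}, but no temperedness or unitarity is assumed. In both theorems $V$ is arbitrary.

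For twisted Yangians, irreducibility of tensor products has been studied for $n=2$ by Molev \cite{M2}, and for generic spectral parameters by Mudrov \cite{Mu}. The closest other results known to us concern the classical $p$-adic groups. There the reduction to \eqref{pairs} follows from the work of Goldberg \cite{G} when all inducing representations are in the discrete series. Bo\v snjak and Stadler \cite{BS} obtained it for essentially Speh representations $\pi_a$ and for $\sigma$ of Arthur type. See also Atobe \cite{At} for the latter class of representations, and Lapid and Tadi\'c \cite{LT} for cuspidal $\sigma$. The reduction is not a formal matter: by \cite{G} it fails for the groups $\mathrm{SO}_{2m}$.

Real modules include those given by skew Young diagrams. For many more examples see \cite{LM} and the recent work of Droschl \cite{Dr}. A reality assumption like ours appears in the work of Gurevich and M\'inguez \cite{GM} on general linear groups. We do not settle the binary property for \eqref{prod} when two or more of the $W_a$ fail to be real.

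\subsection{Overview of Sections 1 and 2}

In Section 1 we describe all submodules of a tensor product whose last factor is shifted generically, and define the intertwining operators. For related results on quantum affine symmetric pairs see \cite{AV}.

Section 2 deals with the Yangian alone. Proposition \ref{factor} states that every subalgebra of $\End W$ stable under the adjoint action of $\Y$ comes from a tensor factor of $W$. So for a prime $W$, any stable subspace with a non-scalar element generates $\End W$. We then produce stable subspaces from an $R$-matrix and from its first derivative.

\subsection{Overview of Section 3}

In Section 3 we prove the two main theorems. As in \cite{KKKO}, we test a submodule of $V\ot W$ by using a second copy of $W$. In our setting that copy is reflected at $V$ and comes back. If $W$ is not self-dual, the leading term of the resulting operator yields a non-scalar stable subspace which preserves the submodule. If $W$ is self-dual and $k_{V,W}$ is scalar, the leading term is the identity, and we use the next term. This is the expansion by which Sklyanin \cite{Sk} obtained the Hamiltonians of open spin chains.

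\subsection{Overview of Sections 4 and 5}

In Section 4 we make the criterion explicit for $\kk=\so_n,\sp_n$, trivial $V$ and factors with rectangular highest weights. These include all the symmetric and exterior powers used in \cite{KN}. In Section 5 we pass to graded Hecke algebras of type $B$ with any parameter, and then to the $p$-adic and complex groups. For the complex groups we use the functor of \cite{KN}.

\section{Yangians and intertwining operators}

\subsection{Yangians}

Let $n\geqslant2$. Modules over $\Y$ and $\B$ are finite-dimensional unless stated otherwise. The words \emph{almost all} mean all but finitely many. Let $P$ be the flip of $\CC^n\ot\CC^n$, and put $R(x)=x-P$. The Yangian $\Y$ is generated by the coefficients of the entries of an $n\times n$ matrix $T(x)=1+T^{(1)}x^{-1}+\ldots$ subject to
\begin{equation}\label{rtt}
R(x-y)\,T_1(x)\,T_2(y)=T_2(y)\,T_1(x)\,R(x-y).
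\end{equation}
The elements $E_{ij}=T^{(1)}_{ij}$ span a copy of $\gl_n$. Write $T_W(x)$ for the image of $T(x)$ in a module $W$. Tensor products are defined by $T_{A\ot W}=T_A\,T_W$.

For $z\in\CC$ the matrix $T_W(x+z)$ defines a module $W_z$. For a scalar series $g(x)\in1+x^{-1}\CC[[x^{-1}]]$ the matrix $g(x)T_W(x)$ defines a module $gW$, called \emph{similar} to $W$. For $t\in\CC$, any $\gl_n$-module becomes a $\Y$-module by
\begin{equation}\label{eval}
T_{ij}(x)\mapsto\delta_{ij}+E_{ij}\,(x+t)^{-1}.
\end{equation}
In this way the exterior powers of $\CC^n$ give the \emph{fundamental} modules. Every irreducible module is similar to the highest composition factor of a product of fundamental modules \cite[Subsection 5.1]{KN}. In particular, it is similar to a module where $T(x)$ is rational.

An irreducible module $W$ is \emph{prime} if $\dim W>1$ and $W$ is not equivalent to a product of two modules of dimensions greater than $1$. Every irreducible module of dimension greater than $1$ is a product of primes. We will not need any uniqueness here.

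\subsection{Twisted Yangians}

For $\kk=\so_n,\sp_n$ let a tilde denote the transposition of $n\times n$ matrices relative to the form preserved by $\kk$. Put $T^\th(x)=\widetilde T(-x)$ and $G=1$. For $\kk=\gl_p\oplus\gl_q$ put $T^\th(x)=T(-x)^{-1}$, and let $G$ be the diagonal matrix with $p$ entries $1$ followed by $q$ entries $-1$. In all cases $T(x)\mapsto T^\th(x)$ is an involutive automorphism $\th$ of $\Y$, identical on $\kk$. Let $W^\th$ be the pullback of $W$ through $\th$. Then
$$
(A\ot W)^\th\cong W^\th\ot A^\th,\qquad (W_z)^\th=(W^\th)_{-z}.
$$
We denote the last module by $W^\th_{-z}$. Further, $(gW)^\th=g^\th W^\th$, where $g^\th(x)$ is $g(-x)$ for $\kk=\so_n,\sp_n$ and is $g(-x)^{-1}$ otherwise.

Call an irreducible $W$ \emph{self-dual} if $W^\th\cong gW$ for some $g$. Then $gg^\th=1$, so $g^{1/2}W$ is equivalent to its own twist. For self-dual modules we will always make this replacement, and identify $W^\th$ with $W$.

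The twisted Yangian $\B\subset\Y$ is generated by the coefficients of the entries of $S(x)=T^\th(x)\,G\,T(x)$. It contains $\kk$. If $X$ is a $\B$-module, then
\begin{equation}\label{coact}
S_{X\ot W}(x)=T^\th_W(x)\,S_X(x)\,T_W(x).
\end{equation}
Replacing $W$ by a similar module does not change the submodules of $X\ot W$. Because the outer factors in \eqref{coact} are invertible, we have

\begin{lemma}\label{split}
Any $\B$-submodule of $X\ot W$ preserved by $1\ot\End W$ has the form $X'\ot W$, where $X'$ is a submodule of $X$.
\end{lemma}

We will use two known facts. See \cite[Chapters 2 and 4]{M2} for $\kk=\so_n,\sp_n$ and \cite[Sections 3 and 4]{MR} for $\kk=\gl_p\oplus\gl_q$. Let $\gl_n=\kk\oplus\pp$ be the Cartan decomposition.

\begin{enumerate}
\item[(a)] For the filtration with $\deg T^{(r)}_{ij}=r-1$, the graded algebra of $\Y$ is $\U(\gl_n[t])$. The graded algebra of $\B$ is its subalgebra $\U(\kk[t^2]\oplus t\,\pp[t^2])$.
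\item[(b)] The irreducible modules of $\Y$ and of $\B$ are highest weight modules, and are determined by their highest weights.
\end{enumerate}

Fix a real diagonal matrix $H\in\kk$ whose entries strictly decrease along the ordering of indices used in (b). By (a) and (b), $H$ is diagonalizable on any irreducible module of $\Y$ or $\B$, and its eigenvalue with the largest real part is simple. We call that eigenspace the \emph{top line}. Tensor products of modules with top lines have top lines too.

For a $\B$-module $X$ with a top line, let $X_+$ be the submodule generated by this line. Let $X_-$ be the largest submodule not containing it. Then $X_+\neq0$ and $X_-\ne X$. The module $X$ is irreducible if and only if $X_+=X$ and $X_-=0$. Any equivalence $X\to X'$ maps $X_\pm$ onto $X'_\pm$.

\subsection{Generic shifts}

\begin{proposition}\label{generic}
Let $X$ be a $\B$-module and $W$ a $\Y$-module. For almost all $z$, the image of $\B$ in $\End(X\ot W_z)$ is the tensor product of the images of $\B$ in $\End X$ and of $\Y$ in $\End W$.
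\end{proposition}

\begin{proof}
The first image is contained in that tensor product by \eqref{coact}. Regard $z$ as a variable of degree $1$. The comultiplication followed by the shift in the second factor gives a filtered homomorphism
$$
\Delta_z:\B[z,z^{-1}]\to(\B\ot\Y)[z,z^{-1}].
$$
We claim that for every $N$, any element $u$ of the target is congruent to an element of the image modulo $z^{-N}(\B\ot\Y)[z^{-1}]$.

First consider the graded homomorphism. By (a) it is given by
$$
\xi f(t)\mapsto \xi f(t)\ot1+1\ot\xi f(t-z),
$$
where $f$ is even for $\xi\in\kk$ and odd for $\xi\in\pp$. By the Chinese remainder theorem over $\CC[z,z^{-1}]$, we can prescribe the Taylor expansions of $f$ at $t=0$ and at $t=-z$ to any order. The only constraint is the parity at $t=0$, and for homogeneous data $f$ can be taken homogeneous. A homogeneous error of fixed degree and of high order in $t$ is divisible by a high power of $z^{-1}$. So each generator $\xi t^d\ot1$ or $1\ot\xi t^d$ is approximated, to any order in $z^{-1}$, by images of elements of degree $d$. By taking sums and products, we approximate every homogeneous element by images of elements of the same degree.

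Now let $u$ have degree at most $d$. Lifting a graded approximation, we replace $u$ by an element of degree at most $d-1$, modulo the image of $\Delta_z$ and modulo $z^{-N}(\B\ot\Y)[z^{-1}]$. The last subspace contains all elements of degree at most $-N$. The claim follows by induction.

Apply the claim with $N=1$ to elements of $\B\ot\Y$ representing a basis of the tensor product of the two images. We get families of operators in the image of $\B$ which tend to that basis as $z\to\infty$. They are linearly independent for almost all $z$.
\end{proof}

Let $W$ be irreducible. Then for almost all $z$ the submodules of $X\ot W_z$ are exactly the subspaces $X'\ot W$, where $X'$ is a submodule of $X$. If $X$ has a top line, it follows that
\begin{equation}\label{pm}
(X\ot W_z)_\pm=X_\pm\ot W\quad\text{for almost all }z.
\end{equation}

\subsection{Intertwining operators}

Let $A,W$ be irreducible $\Y$-modules and $V$ an irreducible $\B$-module. It is well known that $A\ot W_z$ and $W_z\ot A$ are irreducible and equivalent for almost all $z$. Indeed, their highest weights coincide, and the above proof applies to $\Y$ in place of $\B$.

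\begin{proposition}\label{reflect}
For almost all $z$ the $\B$-modules $V\ot W_z$ and $V\ot W^\th_{-z}$ are irreducible and equivalent.
\end{proposition}

\begin{proof}
Irreducibility follows from Proposition \ref{generic}. Let $\kk=\so_n,\sp_n$. Let $i\mapsto\tilde\imath$ be the involution of indices given by the form, and let $h_i(x)$ be the eigenvalue of $T_{ii}(x)$ on the top line of $W_z$. The components of the highest weight of $V\ot W_z$ are those of $V$ multiplied by $h_i(x)h_{\tilde\imath}(-x)$; see \cite[Proposition 4.2.11]{M2}. The twist replaces $h_i(x)$ by $h_{\tilde\imath}(-x)$, and so preserves these products.

Now let $\kk=\gl_p\oplus\gl_q$. Let $L$ be the space $\CC^n$ with
\begin{equation}\label{vector}
T_L(x)=(x-P)/(x-1).
\end{equation}
Then $L^\th=L$. By \cite{MR} the matrix $S(x)$ obeys the reflection equation
$$
R(x-y)\,S_1(x)\,R(x+y)\,S_2(y)=S_2(y)\,R(x+y)\,S_1(x)\,R(x-y).
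$$
For $y=-z$ it says that the invertible series $S_V(-z)$ intertwines $V\ot L_z$ with $V\ot L_{-z}$. The intertwining equations are linear with coefficients in $\CC[z]$, so they also have an invertible rational solution. This proves the equivalence for $W=L$. By reflecting the factors one at a time and permuting them, we get $V\ot A_z\cong V\ot A^\th_{-z}$ for any product $A$ of shifts of irreducible modules for which the equivalence is already known.

By Proposition \ref{generic}, for almost all $z$ the composition factors of both sides correspond to those of $A$. Since $\kk$ contains all diagonal matrices, the equivalence passes to any composition factor of $A$ which is distinguished among them by its highest $\gl_n$-weight. Up to similarity, each fundamental module is such a factor of a product of shifts of $L$. Each irreducible module is then such a factor of a product of fundamental modules.
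\end{proof}

Thus there are rational families of intertwining operators
$$
\Rc_{A,W}(z):A\ot W_z\to W_z\ot A,\qquad
K_{V,W}(z):V\ot W_z\to V\ot W^\th_{-z}.
$$
They are invertible for almost all $z$, and unique up to factors from $\CC(z)$. Choose them to be regular and non-zero at $z=0$, and put
$$
r_{A,W}=\Rc_{A,W}(0),\qquad k_{V,W}=K_{V,W}(0).
$$
These are non-zero intertwining operators between modules of equal dimensions. Hence $r_{A,W}$ is invertible if $A\ot W$ is irreducible, and $k_{V,W}$ is invertible if $V\ot W$ is irreducible. For real $W$ we normalize $r_{W,W}=1$.

If a product of $\Y$-modules is irreducible, then so is the product of any of its consecutive factors. Therefore its factors can be permuted without changing the equivalence class, and the product of any subset of them is irreducible.

\section{Stable subalgebras}

\subsection{Stable subspaces}

For a $\Y$-module $A$ let $M_A(x)$ be the ordinary transpose of the $n\times n$ matrix $T_A(x)$. Then $M_{A\ot W}=M_W\,M_A$. Call a subspace $\Ec\subset\Hom(A,A')$ \emph{stable} if for each $e\in\Ec$ all coefficients of all entries of
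$$
M_{A'}(x)\,e\,M_A(x)^{-1}
$$
belong to $\Ec$. Sums and products of stable subspaces are stable. If $\Ec$ is stable, then $\Ec A$ is a submodule of $A'$.

Suppose that an invertible $e$ spans a stable subspace. Then $M_{A'}\,e\,M_A^{-1}=Z(x)\,e$ for a numerical matrix $Z(x)$. The coefficient at $x^{-1}$ shows that $\CC e$ is a $\gl_n$-submodule of $\Hom(A,A')$, so $e$ commutes with $\sln$. The matrices $M_A$ and $M_{A'}$ commute with the diagonal actions of $\sln$. Hence $Z(x)$ commutes with $\sln$ and is scalar. Thus $A'$ is equivalent to a module similar to $A$.

\subsection{Tensor factors}

\begin{proposition}\label{factor}
Let $W$ be an irreducible $\Y$-module, and $\Ac\subset\End W$ a stable subalgebra containing $1$. Then $W=W''\ot W'$ as a $\Y$-module, so that $\Ac=1\ot\End W'$. In particular, if $W$ is prime then $\Ac=\CC$ or $\Ac=\End W$.
\end{proposition}

\begin{proof}
We may assume that $T=T_W$ is rational. Write $M=M_W$. For $a\in\Ac$ put $\varphi(a)=MaM^{-1}$, and let $\varphi^{(r)}_{ij}(a)$ be the coefficient at $x^{-r}$ of its $i,j$ entry. Then $\varphi^{(0)}_{ij}(a)=\delta_{ij}a$ and
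\begin{equation}\label{leibniz}
\varphi^{(r)}_{ij}(ab)=\sum_{k=1}^n\sum_{s=0}^r\varphi^{(s)}_{ik}(a)\,\varphi^{(r-s)}_{kj}(b).
\end{equation}

First we prove that $\Ac$ is simple. Let $\Ic$ be the annihilator of an irreducible quotient of the $\Ac$-module $W$. Then $\Ac/\Ic$ is simple and $\Ic W\neq W$. We show by induction on $r$ that $d=\varphi^{(r)}_{ij}$ preserves $\Ic$. By the induction assumption and \eqref{leibniz}, the maps with smaller $r$ preserve all powers of $\Ic$. So
$$
d(ab)-d(a)\,b-a\,d(b)\in\Ic^{\,u+v}\quad\text{for }a\in\Ic^{\,u},\ b\in\Ic^{\,v}.
$$
Hence $d$ induces a derivation of degree $-1$ of the finite-dimensional graded algebra $\bigoplus_{u\geqslant0}\Ic^{\,u}/\Ic^{\,u+1}$. The image of $\Ic/\Ic^2$ is a two-sided ideal of $\Ac/\Ic$. If it is not zero, then $d(a)=1$ for some $a$ of degree $1$. Then $d^{\,u}(a^u)=u!$ for all $u$, which is impossible because $a$ is nilpotent. So $\Ic$ is stable. The proper submodule $\Ic W$ must be zero, and hence $\Ic=0$.

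Thus $W=W''\ot W'$ as a vector space, and $\Ac=1\ot\End W'$. The Lie algebra $\sln$ normalizes $\Ac$, so its action on $W$ is a tensor product of actions on $W''$ and $W'$. Next we use the Skolem--Noether argument. Let $e_{uv}$ be matrix units in $\Ac$, and put $M'=\sum_u\varphi(e_{u1})\,e_{1u}$. This series has leading term $1$, and $\varphi(a)M'=M'a$ for $a\in\Ac$. So $M'^{-1}M$ commutes with $\Ac$. By transposing we get
$$
T(x)=T''(x)\,T'(x),
$$
where the entries of $T''$ and $T'$ act on $W''$ and $W'$ respectively. By moving a numerical matrix from one factor to the other, we achieve $\tr_{W'}T'=\dim W'$. Then $T''=\tr_{W'}T/\dim W'$. Hence $T''$ and $T'$ are rational and $\sln$-invariant.

It remains to prove that they satisfy \eqref{rtt}. Let the subscripts $1,2$ also indicate the arguments $x,y$, and write $R=R(x-y)$. The relation \eqref{rtt} for $T$ gives
\begin{equation}\label{two}
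(T''_2T''_1)^{-1}R\,T''_1T''_2=T'_2T'_1\,R\,(T'_1T'_2)^{-1}.
\end{equation}
One side acts trivially on $W'$ and the other on $W''$. So both are equal to a numerical matrix $\bar R(x,y)$. It is $\sln$-invariant, and the right hand side shows that $\bar R(x,x)=-P$. Therefore
$$
\bar R(x,y)=c(x,y)\,(f(x,y)-P)
$$
for some rational functions $c$ and $f$ with $c(x,x)=1$.

We have $\bar R\,T'_1T'_2=T'_2T'_1R$. By reversing $T'_1T'_2T'_3$ in two ways, we derive the Yang--Baxter equation for $\bar R$ from that for $R$. The difference of the two sides of this equation for $f-P$ equals
$$
\bigl(f(x,w)-f(x,y)-f(y,w)\bigr)\,[P_{12},P_{23}].
$$
Hence $f(x,y)=\psi(x)-\psi(y)$ for a rational function $\psi$. At a general point of the line $x-y=1$ the matrix $\bar R$ is regular and has the same rank $n(n-1)/2$ as $1-P$. So $\psi(y+1)-\psi(y)=1$. The rational function $\psi(y)-y$ is then periodic, hence constant. Thus $\bar R=cR$. Taking determinants in \eqref{two} shows that a power of $c$ equals $1$. So $c=1$, and \eqref{two} yields the relations \eqref{rtt} for both $T''$ and $T'$.
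\end{proof}

\subsection{Coefficients of intertwining operators}

Let $r:A\ot C\to A'\ot C'$ be a linear map. For a linear function $\tau$ on $\Hom(C,C')$ put $r_\tau=(1\ot\tau)(r)\in\Hom(A,A')$.

\begin{lemma}\label{coef}
If $r$ is a homomorphism of $\Y$-modules, then the operators $r_\tau$ form a stable subspace.
\end{lemma}

\begin{proof}
We have $M_{A'}\,r\,M_A^{-1}=M_{C'}^{-1}\,r\,M_C$. Apply $1\ot\tau$ to both sides.
\end{proof}

For real $W$ define $h\in\End(W\ot W)$ by the expansion $\Rc_{W,W}(z)=1+zh+\ldots$

\begin{lemma}\label{ham}
The identity and the operators $h_\tau$ with $\tau(1)=0$ span a stable subspace of $\End W$. If $\dim W>1$, this subspace has a non-scalar element.
\end{lemma}

\begin{proof}
Let $M_1$ and $M_2$ be the matrices $M=M_W$ with entries acting on the first and the second copy of $W$. Let a dot denote the derivative in $x$. The coefficient at $z$ in
$$
\Rc_{W,W}(z)\,M_2(x+z)\,M_1(x)=M_2(x)\,M_1(x+z)\,\Rc_{W,W}(z)
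$$
gives
\begin{equation}\label{first}
M_1\,h\,M_1^{-1}+\dot M_1M_1^{-1}=M_2^{-1}\,h\,M_2+M_2^{-1}\dot M_2.
\end{equation}
Apply $1\ot\tau$ with $\tau(1)=0$. The left hand side becomes $Mh_\tau M^{-1}$. The last term on the right becomes numerical. The coefficients of the remaining term are the operators $h_{\tau'}$, where $\tau'(a)$ is a coefficient of $\tau((M^{-1}aM)_{ij})$. Here $\tau'(1)=0$. This proves stability.

Suppose all these $h_\tau$ are scalars. Then $h=d\ot1+1\ot d'$. By \eqref{first} the matrix $Z=MdM^{-1}-d+\dot MM^{-1}$ is numerical, and
$$
\dot M+[M,d\,]=ZM,\qquad Z=Z^{(1)}x^{-1}+Z^{(2)}x^{-2}+\ldots
$$
The coefficient at $x^{-1}$ shows that every $[E_{ij},d\,]$ is a scalar. By taking traces we see that $Z^{(1)}=0$ and that $d$ commutes with $\gl_n$. The coefficient at $x^{-2}$ now gives
$$
[T^{(2)}_{ii},d\,]=E_{ii}+Z^{(2)}_{ii}.
$$
The left hand side has zero trace. It vanishes on the top line, because both $T^{(2)}_{ii}$ and $d$ preserve that line. So $E_{ii}$ acts on the top line as $\tr E_{ii}/\dim W$, which does not depend on $i$. The highest $\sln$-weight of $W$ is therefore zero, and $\dim W=1$.
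\end{proof}

\section{Irreducibility theorems}

\subsection{Prime modules}

\begin{theorem}\label{main}
Let $V$ be any irreducible $\B$-module, and $W$ a real prime $\Y$-module.
\begin{enumerate}
\item[\rm(i)] If $W$ is not self-dual, then $V\ot W$ is irreducible if and only if $k_{V,W}$ is invertible.
\item[\rm(ii)] If $W$ is self-dual, then $V\ot W$ is irreducible if and only if $k_{V,W}$ is scalar.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions are necessary by the Schur lemma. To prove sufficiency put $X=V\ot W$, and let $N$ be either of the submodules $X_+,X_-$. We will find a stable subspace of $\End W$ which has a non-scalar element, and whose action on the second factor of $X$ preserves $N$. By Proposition \ref{factor} this subspace and $1$ generate $\End W$. By Lemma \ref{split} we then have $N=0$ or $N=X$. Hence $X_+=X$ and $X_-=0$, so that $X$ is irreducible.

Consider the composition
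$$
V\ot W\ot W_z\to V\ot W_z\ot W\to V\ot W^\th_{-z}\ot W\to V\ot W\ot W^\th_{-z}
$$
given by
\begin{equation}\label{phi}
\Phi(z)=(1\ot\Rc_{W^\th,W}(z))\,(K_{V,W}(z)\ot1)\,(1\ot\Rc_{W,W}(z)).
\end{equation}
For almost all $z$ it is an equivalence $X\ot W_z\to X\ot W^\th_{-z}$. By \eqref{pm} it maps $N\ot W$ into $N\ot W^\th$. Hence so does every Taylor coefficient of $\Phi(z)$ at $z=0$.

(i) Suppose that $k=k_{V,W}$ is invertible. Then $N'=kN$ is the corresponding submodule $(V\ot W^\th)_\pm$. Let $\Ec\subset\Hom(W^\th,W)$ and $\Ec'\subset\Hom(W,W^\th)$ be the non-zero stable subspaces which Lemma \ref{coef} attaches to $r_{W^\th,W}$ and $r_{W,W^\th}$. Because $W$ is real,
$$
\Phi(0)=(1\ot r_{W^\th,W})(k\ot1).
$$
Therefore $\Ec N'\subset N$. The module $W^\th$ is real too, and we can take $K_{V,W^\th}(z)=K_{V,W}(-z)^{-1}$. The same argument gives $\Ec'N\subset N'$. So the stable subspace $\Ec\Ec'\subset\End W$ preserves $N$.

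By irreducibility $\Ec'W=W^\th$, so $\Ec\Ec'\ne0$. Suppose that $\Ec\Ec'$ consists of scalars. Then $ee'=1$ for some $e\in\Ec$ and $e'\in\Ec'$. These two operators are invertible, and $\Ec e'\subset\CC$ gives $\Ec=\CC e$. By Subsection 2.1 the module $W$ is then self-dual, a contradiction.

(ii) Here $W^\th=W$, and we may assume that $K_{V,W}(z)=1+z\,k'+\ldots$ Both outer factors of \eqref{phi} now equal $1\ot\Rc_{W,W}(z)$. So the coefficient of $\Phi(z)$ at $z$ is
$$
2\,(1\ot h)+k'\ot1.
$$
It preserves $N\ot W$. To its last tensor factor apply any linear function $\tau$ on $\End W$ with $\tau(1)=0$. The second summand disappears, and we see that $h_\tau$ preserves $N$. Lemma \ref{ham} now provides the required subspace.
\end{proof}

\subsection{Binary property}

\begin{theorem}\label{binary}
Let $V$ be any irreducible $\B$-module. Let $W_1,\ldots,W_N$ be irreducible $\Y$-modules, of which at most one is not real. Then \eqref{prod} is irreducible if and only if all the modules \eqref{pairs} are irreducible. The ``only if'' part needs no reality assumption.
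\end{theorem}

\begin{proof}
Let \eqref{prod} be irreducible. Then so is $W_1\ot\ldots\ot W_N$, and we may move any $W_a,W_b$ to the first two places. Hence $V\ot W_a$ and $W_a\ot W_b$ are irreducible. The invertible operator $k_{V,W_a}$ now replaces $W_a$ by $W_a^\th$ in \eqref{prod}. So $W_a^\th\ot W_b$ is irreducible.

Conversely, let all the modules \eqref{pairs} be irreducible. We may permute the factors and discard those of dimension $1$. So assume that $W_2,\ldots,W_N$ are real, and write each of them as a product of primes. These primes are real, by the last remark of Subsection 1.4. The longer list of factors still has the property \eqref{pairs}. For two factors coming from different $W_a$ this follows from the same remark. The other conditions follow from the ``only if'' part applied to $V\ot W_a$. Thus we may assume that $W_2,\ldots,W_N$ are real and prime.

We use induction on $N$. Let $N>1$. Put $A=W_1\ot\ldots\ot W_{N-1}$ and $W=W_N$. The module $X=V\ot A$ is irreducible by the induction assumption, and hence so is $A$. We can take for $\Rc_{A,W}(z)$ the composition of the operators $\Rc_{W_a,W}(z)$ with $a<N$. It is invertible at $z=0$. The same holds for $\Rc_{A,W^\th}(z)$. By uniqueness we can take
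$$
K_{X,W}(z)=(1\ot\Rc_{A,W^\th}(-z))^{-1}\,(K_{V,W}(z)\ot1)\,(1\ot\Rc_{A,W}(z)).
$$
Since $V\ot W$ is irreducible, $k_{V,W}$ is invertible. Hence so is $k_{X,W}$. If $W$ is self-dual then $k_{V,W}$ is scalar, and the outer factors above are inverse to each other at $z=0$. Then $k_{X,W}$ is scalar. In both cases $X\ot W$ is irreducible by Theorem \ref{main}.
\end{proof}

\section{Rectangular modules}

\subsection{Restriction to twisted Yangians}

In this section $\kk=\so_n$ or $\kk=\sp_n$. Let $0<k<n$ and $m\geqslant1$. Take the irreducible $\gl_n$-module of highest weight $(m^k,0^{n-k})$. Denote by $L(k,m,s)$ the $\Y$-module obtained from it by \eqref{eval}, where
$$
s=2t+m-k+n/2.
$$
By \eqref{eval} the module $L(k,m,s)^\th$ is similar to $L(n-k,m,-s)$. Put $\bar k=\min(k,n-k)$ and
\begin{align*}
\Sigma(k,m)&=\{\,a-j+n/2\ :\ 1\leqslant a\leqslant m,\ 1\leqslant j<\bar k,\ \bar k-j\text{ odd}\,\}&&\text{for }\sp_n,\\
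\Sigma(k,m)&=\{\,a-j-1+n/2\ :\ 2\leqslant a\leqslant m,\ 1\leqslant j\leqslant\bar k,\ m-a\text{ even}\,\}&&\text{for }\so_n.
\end{align*}
If $\kk=\so_{2k}$ and $m$ is odd, then add $0$ to this set. The proof below follows the graph method of \cite{DMS}.

\begin{proposition}\label{one}
The restriction of $W=L(k,m,s)$ to $\B$ is reducible if and only if $s$ or $-s$ belongs to $\Sigma(k,m)$.
\end{proposition}

\begin{proof}
The restrictions of $W$ and $W^\th$ are irreducible simultaneously, so let $k\leqslant n/2$. Let $E$ be the matrix with entries $E_{ij}$. Put $F=E-\widetilde E$ and $Q=E+\widetilde E$. Their entries span $\kk$ and $\pp$. On $W$ we have
$$
(t^2-x^2)\,S(x)=t^2-x^2-xF+A,\qquad A=tQ+\widetilde EE.
$$
The symmetry relation for $S(x)$ shows that $A-\widetilde A$ is a multiple of $F$; see \cite[Subsection 4.2]{KN}. So the image of $\B$ is generated by $\kk$ and the entries of $A+\widetilde A$.

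The characteristic identity for a rectangular highest weight is $E^2=(m+n-k)E$. Hence $\widetilde EE=(m+n-k-F)(Q+F)/2$. Let $C=\frac12\sum_{i,j}F_{ij}F_{ji}$ be the Casimir element of $\kk$. Its adjoint action on the traceless part of $\pp$ is multiplication by $2n$. Further, $\frac12\sum_{a,b}F_{ba}[F_{ab},Q_{ij}]$ is the $i,j$ entry of $FQ+\widetilde{FQ}$. Therefore
$$
FQ+\widetilde{FQ}=\tfrac12\,[C,Q]+nQ-\tr Q.
$$
Since $\tr Q$ acts as a scalar, modulo the image of $\U(\kk)$ we get
\begin{equation}\label{J}
A+\widetilde A\equiv sQ-\tfrac14\,[C,Q].
\end{equation}

By the restriction rules of Littlewood \cite{Li}, $W$ is a multiplicity free sum of irreducible $\kk$-modules $W_\mu$. Here $m\geqslant\mu_1\geqslant\ldots\geqslant\mu_k\geqslant0$, and the other $\mu_j$ are zero. For $\sp_n$ we require $\mu_j=\mu_{j+1}$ whenever $j<k$ and $k-j$ is odd, and $\mu_1=m$ if $k$ is odd. For $\so_n$ we require $m-\mu_1,\ldots,m-\mu_k$ to be even, and if $n=2k$ we also allow a change of sign of $\mu_k$.

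Let $C_\mu$ be the eigenvalue of $C$ on $W_\mu$. The component $W_\mu\to W_\nu$ of \eqref{J} is that of $Q$ multiplied by $s-(C_\nu-C_\mu)/4$. If the component of $Q$ is not zero, then $\nu-\mu$ is a weight of $\pp$. So for $\mu\ne\nu$, up to exchanging $\mu$ and $\nu$, only the following steps are possible. For $\sp_n$ the pair $\mu_j=\mu_{j+1}$ increases from $a-1$ to $a$. For $\so_n$ one entry $\mu_j$ increases from $a-2$ to $a$. We have $C_\mu=\sum_j\mu_j(\mu_j+n+2-2j)$ for $\sp_n$ and $C_\mu=\sum_j\mu_j(\mu_j+n-2j)$ for $\so_n$. So $(C_\nu-C_\mu)/4$ equals
$$
a-j+n/2\qquad\text{or}\qquad a-j-1+n/2
$$
respectively. Up to signs, these numbers form the set $\Sigma(k,m)$.

If $\pm s\notin\Sigma(k,m)$, then every $\B$-submodule is preserved by the entries of $Q$, and hence by $\gl_n$. So it is $0$ or $W$. Otherwise $s$ or $-s$ is the number attached to some $j$ and $a$. Then either the sum of all $W_\mu$ with $\mu_j<a$, or the sum of all $W_\mu$ with $\mu_j\geqslant a$, is a proper non-zero submodule.
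\end{proof}

\subsection{Tensor products}

Let $\Gamma(k,m;k',m')$ be the set of numbers $|k-k'|+|m-m'|+2r$, where $r$ is an integer and
$$
0<r<\min(m,m')+\min(k,k',n-k,n-k').
$$
By \cite{NT1}, see also \cite{M1}, the $\Y$-module $L(k,m,s)\ot L(k',m',s')$ is reducible if and only if $s-s'$ or $s'-s$ belongs to this set. In particular, every $L(k,m,s)$ is real. Theorem \ref{binary} with trivial $V$ and Proposition \ref{one} now give

\begin{theorem}
The tensor product of the modules $L(k_a,m_a,s_a)$ over $a=1,\ldots,N$ is irreducible over $\B$ if and only if, for both signs, for all $a$ and all $b>a$,
\begin{gather*}
\pm s_a\notin\Sigma(k_a,m_a),\qquad \pm(s_a-s_b)\notin\Gamma(k_a,m_a;k_b,m_b),\\
\pm(s_a+s_b)\notin\Gamma(n-k_a,m_a;k_b,m_b).
\end{gather*}
\end{theorem}

\section{Parabolic induction}

\subsection{Hecke algebras}

Fix $\kappa\in\CC$. Let the hyperoctahedral group $\mathfrak H_m$ act on $\CC[y_1,\ldots,y_m]$. Its generator $s_0$ acts by the sign change $\varsigma_0$ of $y_1$. For $0<a<m$ its generator $s_a$ acts by the transposition $\varsigma_a$ of $y_a$ and $y_{a+1}$. The graded Hecke algebra $\Hc_m(\kappa)$ is generated by this group and by the polynomials $f$, with the relations
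$$
s_0f-\varsigma_0(f)\,s_0=\kappa\,\frac{f-\varsigma_0(f)}{y_1}\,,\qquad
s_af-\varsigma_a(f)\,s_a=\frac{f-\varsigma_a(f)}{y_{a+1}-y_a}\,.
$$
By omitting $s_0$ we get the algebra $\Hc_m$ of type $A$. We use finite-dimensional right modules. Induction from $\Hc_l\ot\Hc_m$ to $\Hc_{l+m}$ is denoted by $\pi\times\pi'$. The module of $\Hc_{l+m}(\kappa)$ induced from a module $\sigma\ot\pi$ of $\Hc_l(\kappa)\ot\Hc_m$ is denoted by $\pi\rtimes\sigma$.

Let $\pi^\th$ be the twist of $\pi$ by $y_a\mapsto-y_{m+1-a}$ and $s_a\mapsto s_{m-a}$. Let $\pi_z$ be the twist by $y_a\mapsto y_a+z$. Real, prime and self-dual modules are defined by using $\times$ and $\th$. Let $k_{\sigma,\pi}$ be the leading Laurent coefficient at $z=0$ of the standard intertwining operator $\pi_z\rtimes\sigma\to\pi^\th_{-z}\rtimes\sigma$.

We will use the functors of Drinfeld \cite{D} and of Chen, Guay and Ma \cite{CGM}. We recall their construction to make it clear that every $\kappa$ is allowed. Let $\kk=\gl_p\oplus\gl_q$. By \cite{MR} there is a one-dimensional $\B$-module $V_\kappa$ with $S(x)=(xG-\kappa)/(x-\kappa)$. Using \eqref{vector}, let $\Y$ act on
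$$
\mathbb L_m=\CC[y_1,\ldots,y_m]\ot(\CC^n)^{\ot m}
$$
as on $L_{y_1}\ot\ldots\ot L_{y_m}$. By the Yang--Baxter equation, $((y_{a+1}-y_a)P_{a,a+1}-1)\,\varsigma_a$ commutes with $\Y$. By the reflection equation, $(y_1G_1-\kappa)\,\varsigma_0$ commutes with the action of $\B$ on $V_\kappa\ot\mathbb L_m$. Hence the same is true for
$$
s_a=P_{a,a+1}\,\varsigma_a+\frac{1-\varsigma_a}{y_{a+1}-y_a}\,,\qquad
s_0=G_1\varsigma_0+\kappa\,\frac{1-\varsigma_0}{y_1}\,.
$$
These formulas describe the left $\Hc_m(\kappa)$-module induced from the $\mathfrak H_m$-module $(\CC^n)^{\ot m}$. So we get exact functors to modules over $\Y$ and $\B$ respectively,
$$
D(\pi)=\pi\ot_{\Hc_m}\mathbb L_m,\qquad
D(\sigma)=\sigma\ot_{\Hc_m(\kappa)}(V_\kappa\ot\mathbb L_m)=\sigma\ot_{\mathfrak H_m}(\CC^n)^{\ot m}.
$$
The equalities $\mathbb L_{l+m}=\mathbb L_l\ot\mathbb L_m$ and $L^\th=L$ give
\begin{equation}\label{mon}
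D(\pi\times\pi')\cong D(\pi)\ot D(\pi'),\quad
D(\pi\rtimes\sigma)\cong D(\sigma)\ot D(\pi),\quad
D(\pi^\th)\cong D(\pi)^\th.
\end{equation}

\begin{lemma}\label{dr}
If $p,q\geqslant m$ then both functors are faithful and preserve irreducibility.
\end{lemma}

\begin{proof}
For $\Hc_m$ see \cite{D}. Every irreducible $\mathfrak H_m$-module occurs in $(\CC^n)^{\ot m}$, and the multiplicity spaces are distinct irreducible $\kk$-modules. So $D$ is faithful, and any $\B$-submodule of $D(\sigma)$ equals $\sigma'\ot_{\mathfrak H_m}(\CC^n)^{\ot m}$ for an $\mathfrak H_m$-submodule $\sigma'\subset\sigma$.

Take any character $\chi$ of the group of sign changes. Choose a product $v'$ of $m$ distinct basis vectors of $\CC^n$ which transforms by $\chi$. Let $e_j$ be its first factor. Choose a basis vector $e_i$ which does not occur in $v'$ and has $G_{ii}\ne G_{jj}$. Let $v$ be obtained from $v'$ by replacing $e_j$ by $e_i$. The coefficient of $S_{ij}(x)$ at $x^{-2}$ acts as a non-zero multiple of $\sum_ay_a\,e_{ji}^{(a)}$, plus an operator not depending on the $y_a$. Here $e_{ji}^{(a)}$ is a matrix unit acting on the factor number $a$. Apply this coefficient to $u\ot v$ with $u\in\sigma'$. We see that $uy_1\ot v'$ belongs to our submodule. So the $\chi$-component of $uy_1$ belongs to $\sigma'$. Since $\chi$ is arbitrary, $\sigma'y_1\subset\sigma'$. But $y_1$ and $\mathfrak H_m$ generate $\Hc_m(\kappa)$.
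\end{proof}

\begin{theorem}\label{hecke}
Let $\sigma$ be any irreducible module of $\Hc_l(\kappa)$.
\begin{enumerate}
\item[\rm(i)] Let $\pi$ be real and prime. Then $\pi\rtimes\sigma$ is irreducible if and only if $k_{\sigma,\pi}$ is invertible, and is scalar in the case of self-dual $\pi$.
\item[\rm(ii)] Let $\pi_1,\ldots,\pi_N$ be irreducible, and let at most one of them be not real. Then $\pi_1\times\ldots\times\pi_N\rtimes\sigma$ is irreducible if and only if all $\pi_a\rtimes\sigma$, and all $\pi_a\times\pi_b$ and $\pi_a^\th\times\pi_b$ with $a\ne b$, are irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ and $q$ larger than twice the total rank. Part (ii) follows from Theorem \ref{binary} by \eqref{mon} and Lemma \ref{dr}.

An irreducible $\pi$ is labelled by a multisegment. Its segments correspond bijectively to the roots of the Drinfeld polynomials of $D(\pi)$; see \cite{A}. So $D(\pi)$ is self-dual only if $\pi$ is. The polynomials of an irreducible product are the products of those of its factors. Hence in any factorization of $D(\pi)$ the two factors are similar to $D(\pi')$ and $D(\pi'')$, for a partition of the multisegment. Then $\pi'\times\pi''$ is irreducible and equivalent to $\pi$. Thus $D(\pi)$ is prime if $\pi$ is. Up to a non-zero scalar we have $D(k_{\sigma,\pi})=k_{D(\sigma),D(\pi)}$. Because $D$ is exact and faithful, (i) follows from Theorem \ref{main}.
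\end{proof}

\subsection{Groups over $p$-adic fields}

Now let $\times$ and $\rtimes$ denote normalized parabolic induction, and let $\pi^\th$ be the contragredient of $\pi$. Here the real representations are also known as $\square$-irreducible \cite{LM}.

\begin{corollary}\label{padic}
Part {\rm(ii)} of Theorem \ref{hecke} holds for smooth representations over any $p$-adic field, where the $\pi_a$ are representations of general linear groups and $\sigma$ is a representation of $\mathrm{Sp}_{2l}$ or of the split group $\mathrm{SO}_{2l+1}$.
\end{corollary}

\begin{proof}
We use the following known equivalence \cite{He,Lu,So}. Fix a cuspidal representation $\sigma_0$ of a group in our series. Fix unitary cuspidal representations $\rho_1,\ldots,\rho_r$ of general linear groups, such that $\rho_i\not\cong\rho_j,\rho_j^\th$ for $i\ne j$. Take the representations of finite length whose cuspidal support consists of $\sigma_0$ and, for each $i$, of $m_i$ twists of $\rho_i$ by real powers of $|\det|$. Their category is equivalent to that of the modules, with real eigenvalues of the $y_a$, over a tensor product of $r$ algebras. The factor number $i$ is $\Hc_{m_i}(\kappa_i)$ if $\rho_i\cong\rho_i^\th$, where $\kappa_i$ depends only on $\rho_i$ and $\sigma_0$. Otherwise that factor is $\Hc_{m_i}$. These equivalences and their analogues for Levi subgroups commute with parabolic induction.

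So we can treat each factor separately. For $\rho_i\cong\rho_i^\th$ we apply Theorem \ref{hecke}. Otherwise $\sigma$ gives a module $\sigma'$ of type $A$. Each $\pi_a$ gives two modules $\pi'_a$ and $\pi''_a$, which come from $\rho_i$ and $\rho_i^\th$. The induced module is the product of $\sigma'$ by all the $\pi'_a\times\pi_a^{\prime\prime\,\th}$. Our conditions are the irreducibility of certain partial products, so they are necessary. Conversely, let $\pi_2,\ldots,\pi_N$ be real. The conditions imply that $\sigma'\times\pi'_1\times\pi_1^{\prime\prime\,\th}$ is irreducible, and that so is the product of any two factors. Add the remaining real factors one at a time. At each step the intertwining operator is a composition of invertible ones, so the product stays irreducible by \cite{KKKO} and \cite[Section 2]{LM}.
\end{proof}

\subsection{Complex groups}

\begin{corollary}\label{complex}
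Part {\rm(ii)} of Theorem \ref{hecke} holds for Harish-Chandra modules $\pi_a$ of complex general linear groups and $\sigma$ of $\mathrm{Sp}_{2l}(\CC)$.
\end{corollary}

\begin{proof}
Let $\kk=\sp_n$. The Grothendieck groups of Harish-Chandra modules have bases formed by the principal series. These are induced from the characters $w\mapsto w^\alpha\bar w^\beta$ of $\CC^\times$ with $\alpha-\beta\in\mathbb Z$. To such a character assign the module $L(n/2+\alpha-\beta,1,-\alpha-\beta)$. In the notation of \cite{KN} it is $\Phi^{\,n/2+\alpha-\beta}_{\beta+1/2}$. Only finitely many infinitesimal characters are involved in the statement. So we can take $n$ so large that $|\alpha-\beta|<n/2$ for all characters which occur.

To a principal series assign the tensor product of the corresponding modules, taken up to similarity. Inverting a character corresponds to the twist by $\th$. Hence we get linear maps $\Psi$ to the Grothendieck groups of $\Y$ and of $\B$, modulo multiplying $T(x)$ and $S(x)$ by scalar series. They turn induction into tensor product, and commute with $\th$. By \cite[Subsections 5.1 and 5.3]{KN}, distinct basis elements give tensor products with distinct classifying polynomials of their highest weights. So the maps $\Psi$ are injective.

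Let $\mathfrak g$ be $\gl_m$ or $\sp_{2m}$. Let $\lambda+\rho$ be a weight of $\mathfrak g$ with no negative integral values on positive coroots. By \cite{BG}, $\lambda$ determines an exact functor from the category $\mathcal O$ to Harish-Chandra modules. It maps classes of Verma modules to classes of principal series, and irreducible modules to irreducible ones or to zero. Every irreducible Harish-Chandra module arises in this way for some $\lambda$. In \cite{KN} the same $\lambda$ determines a functor of coinvariants, from $\mathcal O$ to modules over the Yangian or the twisted Yangian. For $\gl_m$ we add $n/2$ to all labels of $\lambda$ here. This functor is exact by Subsection 1.6 there. It maps Verma modules to our tensor products by Propositions 4.3 and 4.5 there, and irreducible modules to irreducible ones or to zero by Subsection 4.6 there.

On Grothendieck groups the second functor is therefore the composition of the first with $\Psi$. Being injective, $\Psi$ maps irreducible classes to irreducible classes. So it preserves the lengths of modules, and Theorem \ref{binary} applies.
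\end{proof}

Parabolic induction for general linear groups preserves the irreducibility of unitary representations. So these representations and their twists by characters are real. In particular, Corollaries \ref{padic} and \ref{complex} apply to all irreducible unitary inducing data.

\end{document}
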